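\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Interpolation at arbitrary points in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose we are given $N$ points in $\F^n$, where $\F$ is a field, and a
value at each of them. How fast can we find a polynomial taking these
values? For $n=1$ the answer is classical: the monomials
$1,x,\dotsc,x^{N-1}$ always suffice, and their coefficients can be
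computed in nearly linear time. In more variables one would like to do
the same, with $N$ monomials chosen in advance. But the points may lie
on a hypersurface defined by these very monomials, and then there is
usually no solution.

The standard remedy is to let the points choose. Go through the
monomials in lexicographic order, and keep each one which is linearly
independent, as a function on the points, of those kept before it.
Exactly $N$ monomials are kept, and a unique combination of them takes
the given values. We call it the \emph{lexicographic interpolant} (see
\S\ref{sec:prelim}, where conditions on derivatives are also allowed).
Computing it, and with it the Gr\"obner basis of the ideal of the
points, is the lexicographic case of the problem of M\"oller and
Buchberger \cite{MB82}. It is easy when the first coordinates are all
distinct, and also when the points form a grid. For general sets, as
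far as we know, no almost linear algorithm has been found even for
$n=2$, and no subquadratic one for $n\ge3$.

Our result settles the problem over finite fields.

\begin{thm*}
For every $\eps>0$ there are a constant $C$ and a deterministic
algorithm which computes the lexicographic interpolant at any $N$
distinct points of $\F_q^n$ in
\[
C^nN^{1+\eps}(\log q)^C
\]
bit operations. The same bound holds for any scheme of $N$ conditions
on values and derivatives. Moreover, if the orthogonal vectors
conjecture holds, then for no $q$ and no $\eps>0$ can the problem be
solved in time $2^{o(n)}N^{2-\eps}$.
\end{thm*}

So the cost is almost linear as long as $n=o(\log N)$, and is
conjecturally almost quadratic once $n$ is a large multiple of
$\log N$. It also follows that the reduced lexicographic Gr\"obner
basis can be found in almost linear time per element (Corollary
\ref{cor:basis}).

The original algorithm \cite{MB82} is a form of Gaussian elimination.
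Marinari, M\"oller and Mora \cite{MMM93} extended it to derivatives, at
a cost of $O(nN^3)$ field operations. Neiger and Schost \cite{NS20}
brought the exponent down to $\omega$, that of matrix multiplication.
In the plane, with at most $H$ points on a vertical line, polynomial
matrices give the basis in about $H^{\omega-1}N$ operations
\cite{JNSV16}. The monomials alone can be found by purely combinatorial
means, as Cerlienco and Mureddu discovered \cite{CM95}; see also
\cite{FRR06,Lu10}, and \cite{Le08,D12} for related constructions of the
basis. Nearly linear interpolation was obtained by van der Hoeven and
Schost \cite{HS13} on staircase subsets of grids. Neiger, Rosenkilde and
Solomatov \cite{NRS20} obtained it for generic planar sets, with a
different interpolant and after a precomputation. Very recently
Mohapatra \cite{M26} reached near-quadratic time for dense interpolation
at arbitrary points, and noted that no near-linear algorithm is known
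even in two variables. In the dense problem the monomials are fixed in
advance. Our theorem does not improve the bound for that version, nor
does it apply to graded orders.

The difficulty is already visible in the plane, as the following
exchange shows.
\begin{description}
\item[\textsc{Programmer}] I interpolate along each vertical line, and
then I interpolate each coefficient as a function of $x$.
\item[\textsc{Algebraist}] Put half of the points on one vertical line,
and give each of the others a line of its own. Your polynomial has about
$N^2/4$ terms.
\item[\textsc{Programmer}] Then I interpolate the coefficient of $y^k$
only over the lines which carry more than $k$ points.
\item[\textsc{Algebraist}] It will take unwanted values on the other
lines.
\item[\textsc{Programmer}] I start from the highest power of $y$, and
correct the data on the shorter lines as I go.
\item[\textsc{Algebraist}] Now you have the right polynomial. In my
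example you also have about $N^2/4$ corrections to make.
\end{description}
The corrections cannot all be made at once, since each coefficient
depends on the earlier ones. We show in \S\ref{sec:basic} that they can
be made in batches of total size $O(N\log N)$, and that each batch is a
multipoint evaluation.

Multipoint evaluation over finite fields has been almost linear since
the work of Kedlaya and Umans \cite{KU11}, completed by Bhargava, Ghosh,
Guo, Kumar and Umans \cite{BGGKU24}, and this is the only deep result
that our algorithm uses. The connection goes both ways. Over any large
enough field, lexicographic interpolation and the evaluation problem we
need are equivalent up to logarithmic factors and two extra variables
(Corollary \ref{cor:converse}). For one variable, compare Bostan and
Schost \cite{BS04}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schemes and standard monomials}

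Let $\N=\{0,1,2,\dotsc\}$. A finite set $D\subset\N^n$ is a \emph{lower
set} if it is closed under decreasing any coordinate. A polynomial is
\emph{supported} in $D$ if the exponents of all its terms lie in $D$.

A \emph{condition} is a tuple $\xi=((a_1,r_1),\dotsc,(a_n,r_n))$ with
$a_i\in\F$ and $r_i\in\N$. We call $a$ its location and $r$ its order.
For $P\in\F[x_1,\dotsc,x_n]$ we write $P(\xi)$ for the coefficient of
$\prod(x_i-a_i)^{r_i}$ in the expansion of $P$ around $a$. A
\emph{scheme} is a finite set $X$ of conditions such that the orders
which occur at each location form a lower set. It is \emph{simple} if
all the orders are zero, in which case it is just a set of points.

The polynomials with $P(\xi)=0$ for all $\xi\in X$ form an ideal $I(X)$.
By the Chinese remainder theorem, the map $P\mapsto(P(\xi))_{\xi\in X}$
is onto $\F^X$. Order the monomials lexicographically, with $x_1$ the
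smallest variable and $x_n$ the largest. Let $\Sm(X)$ be the set of
exponents of the \emph{standard monomials}, those which are not the
leading monomial of any element of $I(X)$. It is a lower set, and its
monomials form a basis of the quotient by $I(X)$; see \cite{CLO15}.
Hence $|\Sm(X)|=|X|$, and for every $v\in\F^X$ exactly one polynomial
supported in $\Sm(X)$ takes the values $v$. This is the lexicographic
interpolant, or \emph{interpolant} for short.

Write $y=x_n$, and write a condition as $(u,\eta)$, where $\eta$ is its
last entry. The \emph{fibre} $X(u)=\{\eta:(u,\eta)\in X\}$ is a scheme in
one variable. Denote its size by $h(u)$, and define the \emph{layers}
\[
X_k=\{u:h(u)>k\},\qquad k\in\N.
\]
Decreasing the order of $u$ can only enlarge its fibre, so the layers
are schemes in $n-1$ variables. They satisfy
\begin{equation}\label{eq:layers}
X_0\supseteq X_1\supseteq\dotsb,\qquad \sum_k|X_k|=|X|.
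\end{equation}
If $P=\sum c_jy^j$ with $c_j\in\F[x_1,\dotsc,x_{n-1}]$, then $P(u,\eta)$
is the value at $\eta$ of the univariate polynomial $\sum c_j(u)y^j$.

The next lemma goes back to Cerlienco and Mureddu \cite{CM95}; see also
\cite{FRR06}. We include its short proof.

\begin{lemma}\label{lem:sm}
$\Sm(X)=\bigcup_k\Sm(X_k)\times\{k\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:layers} the two sides have the same size. It therefore
suffices to show that $e\notin\Sm(X_k)$ implies $(e,k)\notin\Sm(X)$.
Take $g\in I(X_k)$ with leading exponent $e$. For $u\in X_0$ let $\pi_u$
be the monic polynomial of degree $h(u)$ which generates $I(X(u))$. Put
$f_u=0$ if $u\in X_k$, and $f_u=g(u)y^{k-h(u)}\pi_u$ otherwise. In both
cases $f_u$ vanishes on $X(u)$, has degree at most $k$, and has $g(u)$
as its coefficient of $y^k$. For $j<k$ choose a polynomial $g_j$ such
that, for every $u\in X_0$, $g_j(u)$ is the coefficient of $y^j$ in
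$f_u$. Then $gy^k+\sum_{j<k}g_jy^j$ belongs to $I(X)$ and has leading
exponent $(e,k)$.
\end{proof}

\subsection{Fast algorithms}

In one variable, over any field, the following can be done in
$h(\log 2h)^{O(1)}$ operations: multiplying polynomials of degree
$O(h)$, evaluating such a polynomial on a scheme of size $h$, and
interpolating on such a scheme. See \cite[Chapters 8--10]{GG13}. In
several variables we use the main theorem of \cite{BGGKU24}, in the
following form.

\begin{thm*}[Bhargava, Ghosh, Guo, Kumar \& Umans]
For every $\eps>0$ there is a $d_0$ with the following property. Let
$d\ge d_0$, and let $G$ be a polynomial over $\F_q$ in any number $m$ of
variables, of degree less than $d$ in each, given by its $d^m$
coefficients. Then $G$ can be evaluated at any $L$ points of $\F_q^m$,
deterministically, in $(d^m+L)^{1+\eps}\poly(m,d,\log q)$ bit
operations.
\end{thm*}

\subsection{Orthogonal vectors}

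The conjecture below is needed only for the ``moreover'' part of our
theorem. By a reduction of Williams \cite{W05}, it follows from the
strong exponential time hypothesis for randomized algorithms. Two vectors
in $\{0,1\}^r$ are called orthogonal if their supports are disjoint.

\begin{conj*}
For every $\delta>0$ there is a $c$ such that the following problem has
no bounded-error algorithm running in time $O(M^{2-\delta})$. Given
$A,B\subset\{0,1\}^r$ with $|A|=|B|=M$ and $r\le c\log M$, decide whether
some $a\in A$ is orthogonal to some $b\in B$.
\end{conj*}

\subsection{Conventions}

Logarithms are to base $2$. We work on a random access machine, and a
polynomial is given as a list of terms unless stated otherwise. We
assume that elements of $\F$ can be sorted, and count a comparison as a
field operation. We write $\Ot(N)$ for $N(n\log 2N)^{O(1)}$. The letter
$C$ denotes constants which depend only on $\eps$ and may change from one
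occurrence to the next.

\section{The basic lemma}\label{sec:basic}

Here we reduce interpolation to evaluation, over an arbitrary field. By
an \emph{evaluation of size $M$} we mean computing all the values, on a
scheme of size at most $M$, of a polynomial supported in some lower set
of size at most $M$.

\begin{lemma}\label{lem:basic}
Assume that every evaluation of size $M$ in at most $n$ variables can be
done at cost $M\varphi(M)$, where $\varphi$ is nondecreasing. Then for
every scheme $X$ of size $N$ in $n$ variables, $\Sm(X)$ and the
interpolant of given data $v$ can be computed at cost
\[
O\big(nN\varphi(N)\log 2N\big)+\Ot(N).
\]
If $X$ is simple, only evaluations on simple schemes are used.
\end{lemma}

\begin{proof}
For $n=1$ this is univariate interpolation, so let $n\ge2$. Find the
fibres by sorting. Let $H$ be the least power of two with $H\ge\max h$,
and partition $X$ into the sets
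\[
Y_i=\{(u,\eta)\in X:h(u)=i+1\},\qquad 0\le i<H.
\]
By Lemma \ref{lem:sm} the interpolant is $P=\sum_{j<H}c_jy^j$, with $c_j$
supported in $\Sm(X_j)$.

\medskip\noindent\textbf{The algorithm.}
We keep an array $w$ indexed by $X$, initially equal to $v$. For
$k=H-1,H-2,\dotsc,0$ we perform a \emph{round} of three steps.
\begin{enumerate}
\item For each $u$ with $h(u)=k+1$, find the polynomial $p_u\in\F[y]$ of
degree at most $k$ which takes the values $w(u,\cdot)$ on $X(u)$.
\item By a recursive call, find $\Sm(X_k)$ and the interpolant on $X_k$
whose value at $u$ is the coefficient of $y^k$ in $p_u$. Output this
interpolant as $c_k$. (If $X_k$ is empty, output $0$.)
\item If $k\ge1$, let $b=b(k)$ be the largest power of two dividing $k$,
and let
\[
R_k=\sum_{j=k}^{k+b-1}c_jy^j.
\]
Subtract $R_k(\xi)$ from $w(\xi)$ for every
$\xi\in Y_{k-b}\cup\dotsb\cup Y_{k-1}$.
\end{enumerate}
At the end, Lemma \ref{lem:sm} gives $\Sm(X)$.

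\medskip\noindent\textbf{Correctness.}
As $k$ runs over $1,\dotsc,H-1$, the intervals $[k-b(k),k+b(k))$ run over
the dyadic subintervals of $[0,H)$ of length at least $2$, and $k$ is the
midpoint. Hence for each pair $0\le i<j<H$ there is exactly one $k$ with
\begin{equation}\label{eq:dyadic}
k-b(k)\le i<k\le j<k+b(k),
\end{equation}
namely the midpoint of the smallest dyadic interval containing $i$ and
$j$.

Assume by induction that every round $j>i$ has produced the true $c_j$,
and that every $p_u$ computed in those rounds satisfies
\begin{equation}\label{eq:pu}
p_u=\sum_{j<h(u)}c_j(u)y^j.
\end{equation}
By \eqref{eq:dyadic}, when round $i$ begins, each term $c_jy^j$ with
$j>i$ has been subtracted from $w$ on $Y_i$ exactly once, and no other
term has. So $w$ agrees on $Y_i$ with $\sum_{j\le i}c_jy^j$. A fibre of
size $i+1$ determines a polynomial of degree at most $i$, and this proves
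\eqref{eq:pu} when $h(u)=i+1$. Now \eqref{eq:pu} holds for all
$u\in X_i$, so step (2) is given the values $c_i(u)$. Since $c_i$ is
supported in $\Sm(X_i)$, it is the interpolant of these values. This
completes the induction.

\medskip\noindent\textbf{Cost.}
Step (1) treats each fibre once and costs $\Ot(N)$ altogether. For step
(3) we fix one of the $\log H$ possible values of $b$, and add up the
cost of the rounds with $b(k)=b$. These are the rounds
$k=b,3b,5b,\dotsc$.

For $k=b$ we evaluate $R_k$ on the whole of $X$. Since $R_k$ is supported
in $\Sm(X)$, this costs at most $N\varphi(N)$.

For $k\ge3b$ we evaluate each of the $b$ polynomials
$c_k,\dotsc,c_{k+b-1}$ separately on the layer $X_{k-b}$, unless this
layer is empty. By \eqref{eq:layers} each evaluation has size
$|X_{k-b}|$, and
\[
b\,|X_{k-b}|\le\sum_{i=k-2b}^{k-b-1}|X_i|.
\]
For different $k$ the ranges of summation are disjoint. So all these
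evaluations together cost at most $N\varphi(N)$. For every $u$ with
$k-b<h(u)\le k$ we now know the univariate polynomial
$\sum_{j=k}^{k+b-1}c_j(u)y^j$. Its degree is less than
$k+b\le2(k-b)<2h(u)$, so it can be evaluated on $X(u)$ at cost
$\Ot(h(u))$. This gives the required values of $R_k$. Each $u$ occurs for
at most one $k$, so these univariate evaluations cost $\Ot(N)$.

Summing over $b$, everything except the recursive calls costs
$O(N\varphi(N)\log2N)+\Ot(N)$. The recursive calls are on the layers,
whose sizes add up to $N$. Hence the same bound holds for each of the $n$
levels of the recursion. Finally, the layers of a simple scheme are
simple.
\end{proof}

The dyadic schedule in step (3) is the one used in on-line multiplication
\cite{FS74}. The layers $X_k$, with a triangular argument which inverts a
Vandermonde matrix on each fibre, also appear in Kozma and Nitzan's
construction of Riesz bases of exponentials \cite{KN15}.

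\section{Simple points}

The theorem of \cite{BGGKU24} concerns values of polynomials supported in
a cube. Lemma \ref{lem:basic} asks for derivatives as well, and for lower
sets, which may be far smaller than any box containing them. The next
lemma provides both.

\begin{lemma}\label{lem:eval}
For every $\eps>0$, an evaluation of size $M$ in $n$ variables over
$\F_q$ can be done deterministically in $C^nM^{1+\eps}(\log q)^C$ bit
operations.
\end{lemma}

In this section we prove it for simple schemes, which is all that
interpolation without derivatives requires. We may assume $\eps<1$, and
it is enough to obtain the exponent $1+O(\eps)$. Fix an integer
$\ell\ge1/\eps$ such that $d=2^\ell$ is at least the $d_0$ of
\S\ref{sec:prelim}. The \emph{type} of $e\in\N^n$ is the vector
$\tau\in\N^n$ in which $\tau_i$ is the least nonnegative integer with
$e_i<d^{\tau_i}$. Write $|\tau|=\sum\tau_i$, and let
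\[
T=\{\tau\in\N^n:d^{|\tau|}\le d^nM\}.
\]

\begin{claim}\label{cl:types}
If $e$ has type $\tau$ and belongs to a lower set $D$, then
$d^{|\tau|}\le d^n|D|$. Further, $|T|\le4^nM^\eps$, and
$2^{|\tau|}\le2^nM^\eps$ for all $\tau\in T$.
\end{claim}

\begin{proof}
We have $d^{\tau_i}\le d(e_i+1)$, and $\prod(e_i+1)\le|D|$ because $D$
contains the box below $e$. This gives the first assertion. Put
$m=\lfloor n+(\log M)/\ell\rfloor$, so that $2^m\le2^nM^\eps$. Then $T$
consists of the vectors with $|\tau|\le m$, and their number is
$\binom{n+m}{n}\le2^{n+m}$.
\end{proof}

Let $P$ be supported in a lower set of size at most $M$. Grouping its
terms by type gives $P=\sum_{\tau\in T}P_\tau$. As in \cite{KU11}, we
expand the exponents in base $d$ to write
\begin{equation}\label{eq:digits}
P_\tau(x)=G_\tau\Big(\big(x_i^{d^j}\big)_{1\le i\le n,\ 0\le j<\tau_i}\Big).
\end{equation}
Here $G_\tau$ is a polynomial in $|\tau|$ variables, of degree less than
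$d$ in each. Its full list of $d^{|\tau|}\le d^nM$ coefficients can be
read off from $P$. The part $P_0$ is a constant, and we ignore it.

\begin{claim}\label{cl:simple}
Lemma \ref{lem:eval} holds for simple schemes.
\end{claim}

\begin{proof}
Fix $\tau\in T$. For each of the points, compute the arguments of
$G_\tau$ in \eqref{eq:digits} by repeated squaring. Then evaluate
$G_\tau$ at the resulting points, using the theorem of \cite{BGGKU24}.
Since $|\tau|\le n+\log M$, this costs
\[
(2d^nM)^{1+\eps}\poly(n,\log 2M,d,\log q).
\]
Adding over the at most $4^nM^\eps$ types gives
$C^nM^{1+3\eps}(\log q)^C$.
\end{proof}

The case of derivatives needs one more step, which is independent of the
rest of the paper and is given in \S\ref{sec:eval}.

\section{The general case}

\subsection{Auxiliary results}

For the lower bound we have to hide an evaluation inside an interpolation
problem. Fix distinct elements $a_0=0,a_1=1,a_2,\dotsc$ of $\F$, as many
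as are needed. To a lower set $D\subset\N^n$ associate the set of points
\[
\widehat D=\{(a_{e_1},\dotsc,a_{e_n}):e\in D\}.
\]

\begin{claim}\label{cl:hide}
Let $Q$ be supported in $D$, and let $Z\subset\F^n$ be a finite set
disjoint from $\widehat D$. On
\[
X=\big(\widehat D\times\{0,1\}\big)\cup\big(Z\times\{1\}\big)\subset\F^{n+1}
\]
prescribe the value $Q(p)$ at $(p,1)$ for $p\in\widehat D$, and zero
elsewhere. Then the interpolant is $c_0+Qy$, where $y$ is the last
variable and $c_0$ is the interpolant on $\widehat D\cup Z$ of the data
$0$ on $\widehat D$ and $-Q$ on $Z$. In particular, $c_0=0$ if and only
if $Q$ vanishes on $Z$.
\end{claim}

\begin{proof}
The $k$th layer of $\widehat D$ is the set of points associated to the
lower set $\{e:(e,k)\in D\}$. So $\Sm(\widehat D)=D$, by Lemma
\ref{lem:sm} and induction on $n$. The nonempty layers of $X$ are
$X_0=\widehat D\cup Z$ and $X_1=\widehat D$. By Lemma \ref{lem:sm} again,
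$c_0+Qy$ is supported in $\Sm(X)$, and it takes the prescribed values.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}
By Lemma \ref{lem:eval} we may apply Lemma \ref{lem:basic} with
$\varphi(M)=C^nM^{\eps/2}(\log q)^C$. This gives the stated running time
for every scheme.

We turn to the ``moreover'' part. Suppose that for some $q$ and some
$0<\eps<1$, interpolation at distinct points of $\F_q^n$ can be done in
time $2^{o(n)}N^{2-\eps}$. Fix any $c$, and let $A,B\subset\{0,1\}^r$ be
as in the conjecture. Fix an integer $s\ge8c/\eps$. After padding with
zeros, cut each vector $a$ into $k=\lceil r/s\rceil$ blocks
$a^1,\dotsc,a^k$ of length $s$. Then $2^k\le2M^{\eps/8}$.

We use one variable $x_{j,\alpha}$ for each $j\le k$ and each
$\alpha\in\{0,1\}^s$, so there are $k2^s=O(\log M)$ variables. To
$a\in A$ attach the monomial
\[
x^{e(a)}=\prod_{j=1}^kx_{j,a^j}.
\]
To $b\in B$ attach the point $z(b)$ whose coordinate $(j,\alpha)$ is $1$
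if $\alpha$ is orthogonal to $b^j$, and $0$ otherwise. The value of
$x^{e(a)}$ at $z(b)$ is $1$ if $a$ and $b$ are orthogonal, and $0$ if
not. Choose $\rho_a\in\F_q$ independently and uniformly, and put
\[
Q=\sum_{a\in A}\rho_ax^{e(a)}.
\]
If there is no orthogonal pair, $Q$ vanishes at every $z(b)$. If there is
one, $Q$ is nonzero at the corresponding $z(b)$ with probability
$1-1/q\ge\frac12$.

Let $D$ be the smallest lower set containing all the $e(a)$. It consists
of $0$--$1$ vectors, so $\widehat D=D$, and
$|D|\le2^kM\le2M^{1+\eps/8}$. The values of $Q$ on $D$ are known. Indeed,
each $e(a)$ has $k$ ones and each element of $D$ has at most $k$, so $Q$
equals $\rho_a$ at $e(a)$ and zero on the rest of $D$. This disposes of
the points $z(b)$ which lie in $D$. Let $Z$ be the set of the others. By
Claim \ref{cl:hide}, a single interpolation decides whether $Q$ vanishes
on $Z$. It involves $N\le5M^{1+\eps/8}$ points and $n=O(\log M)$
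variables, and so takes time
\[
M^{(1+\eps/8)(2-\eps)+o(1)}=O(M^{2-\eps/2}).
\]
The instance can be built within the same time. Two independent trials
reduce the probability of error to $\frac14$. Since $c$ was arbitrary,
this contradicts the conjecture with $\delta=\eps/2$.
\end{proof}

We record two consequences. In the first, $sN$ is the size of the basis
when each element is written out as a vector of coefficients on the
standard monomials.

\begin{corollary}\label{cor:basis}
Let $X$ be a scheme of size $N$ over $\F_q$, and let $s$ be the number of
elements in the reduced lexicographic Gr\"obner basis of $I(X)$. Then the
basis can be computed from $X$ in $sC^nN^{1+\eps}(\log q)^C$ bit
operations. For fixed $n\ge2$ it can be computed in
$O(N^{2-1/n+\eps}(\log q)^C)$ bit operations.
\end{corollary}

\begin{proof}
The basis has one element for each minimal $e\in\N^n\setminus\Sm(X)$,
namely $x^e$ minus the interpolant of the values of $x^e$ on $X$. Each
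such $e$ is obtained by adding a unit vector to an element of $\Sm(X)$,
so they can all be found by sorting, at cost $\Ot(N)$. Since
$\Sm(X)\cup\{e\}$ is a lower set, Lemma \ref{lem:eval} gives the values
of $x^e$, and the theorem gives their interpolant.

It remains to bound $s$. A minimal $e$ satisfies $\prod(e_j+1)\le N+1$.
If $e_i$ is its largest coordinate, then
$\prod_{j\ne i}(e_j+1)\le K$, where $K=(N+1)^{1-1/n}$. By minimality, $i$
and the coordinates $e_j$ with $j\ne i$ determine $e$. At most
$K(1+\ln K)^{n-2}$ tuples of $n-1$ positive integers have product at most
$K$. Hence $s\le nK(1+\ln K)^{n-2}$.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $\F$ be any field, in which $M+1$ distinct elements are given. An
evaluation of size $M$ on a simple scheme in $n$ variables reduces to one
interpolation at no more than $3M$ points in $n+2$ variables, and
$\Ot(M)$ further operations.
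\end{corollary}

\begin{proof}
Let $Q$ be the polynomial and $z_1,\dotsc,z_m$ the points. Let $D$ be the
smallest lower set supporting $Q$. By \cite{HS13}, a polynomial supported
in $D$ can be evaluated on $\widehat D$ in $\Ot(|D|)$ operations. Add a
variable $t$, smaller than all the others, and choose distinct nonzero
$t_1,\dotsc,t_m\in\F$. Apply Claim \ref{cl:hide} to the lower set
$\{0\}\times D$ and to $Z=\{(t_j,z_j):j\le m\}$.

On the set where $c_0$ interpolates, $t$ takes $m+1$ distinct values. A
polynomial whose leading monomial is a power of $t$ involves no other
variable, so $1,t,\dotsc,t^m$ are standard monomials of this set. Hence
$c_0$ is the polynomial in $t$ of degree at most $m$ with $c_0(0)=0$ and
$c_0(t_j)=-Q(z_j)$. A univariate evaluation now gives all the $Q(z_j)$.
\end{proof}

\begin{remark*}
Evaluating term by term in Lemma \ref{lem:basic} gives interpolation at
$N$ points in $\Ot(N^2)$ field operations, for every $n$. So the exponent
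$2$ in the lower bound is the right one.
\end{remark*}

\section{Proof of Lemma \ref{lem:eval}}\label{sec:eval}

We keep the notation of Claim \ref{cl:types} and of \eqref{eq:digits}.
Let $X$ be a scheme of size at most $M$. The plan is to recover the
Taylor coefficients of $P_\tau$ from plain values of $G_\tau$.

The orders at each location form a lower set, so by Claim \ref{cl:types}
their types all belong to $T$. Fix $\tau,\sigma\in T$. We compute
$P_\tau(\xi)$ for those $\xi\in X$ whose order has type $\sigma$. Let $A$
be the set of their locations, which we may assume is nonempty. If
$a\in A$ carries $M_a$ conditions of $X$, then $d^{|\sigma|}\le d^nM_a$
by Claim \ref{cl:types}. Summing over $a$ gives
\begin{equation}\label{eq:locations}
|A|\,d^{|\sigma|}\le d^nM.
\end{equation}
Put $s_i=d^{\sigma_i}$. An order $r$ of type $\sigma$ has $r_i<s_i$ for
all $i$. So it suffices to find, for each $a\in A$, the polynomial
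$P_\tau(a+t)$ modulo $(t_1^{s_1},\dotsc,t_n^{s_n})$.

For $a\in A$ compute, by repeated squaring, the univariate polynomials
\[
g_{ij}(t_i)=(a_i+t_i)^{d^j}\bmod t_i^{s_i},
\qquad 1\le i\le n,\quad 0\le j<\tau_i,
\]
and define
\[
W_a(t)=G_\tau\big((g_{ij}(t_i))_{i,j}\big).
\]
By \eqref{eq:digits}, $W_a(t)$ is congruent to $P_\tau(a+t)$ modulo the
ideal above. Its degree in $t_i$ is at most $(d-1)\tau_i(s_i-1)$, which
is less than
\[
L_i=d\,2^{\tau_i}s_i.
\]
So $W_a$ is determined by its values on a grid with sides
$L_1,\dotsc,L_n$. By Claim \ref{cl:types} and \eqref{eq:locations}, the
total number of grid points, over all $a\in A$, is
\[
|A|\prod_iL_i=d^n\,2^{|\tau|}\,|A|\,d^{|\sigma|}
\le L,\qquad\text{where }L=(2d^2)^nM^{1+\eps}.
\]

Assume first that $q\ge L$, so that such grids exist in $\F_q^n$.
Evaluate each $g_{ij}$ on the $i$th side of the grid. This turns every
grid point into a point of $\F_q^{|\tau|}$. Evaluate $G_\tau$ at all
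these points, for all $a$ together, by one application of the theorem of
\cite{BGGKU24}. Then recover each $W_a$ by interpolating on its grid, one
variable at a time. The univariate steps take $\Ot(L)$ field operations,
and the evaluation of $G_\tau$ takes
\[
(2L)^{1+\eps}\poly(n,\log2M,d,\log q)
\]
bit operations.

If $q<L$, we first pass to quadratic extensions until the field has at
least $L$ elements, and hence fewer than $L^2$. Over a field with $q'<L$
elements, some polynomial $y^2-c$ (for odd $q'$) or $y^2+y+c$ (for even
$q'$) is irreducible, and trying all $c$ finds one in $\Ot(L)$ bit
operations. The resulting tower can be converted to the usual
presentation of a finite field, by an irreducible polynomial over the
prime field, in deterministic time polynomial in $\log L$ \cite{L91}. We
then proceed as before, with $2\log L$ in place of $\log q$.

There are at most $|T|^2\le16^nM^{2\eps}$ pairs $(\tau,\sigma)$, and
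$(1+\eps)^2\le1+3\eps$. So the total cost is at most
$C^nM^{1+6\eps}(\log q)^C$. Replacing $\eps$ by $\eps/6$ proves the
lemma. \qed

\begin{thebibliography}{BGGKU24}

\bibitem[BGGKU24]{BGGKU24} V. Bhargava, S. Ghosh, Z. Guo, M. Kumar and
C. Umans, \emph{Fast multivariate multipoint evaluation over all finite
fields}. J. ACM 71:3 (2024). arXiv:2205.00342.

\bibitem[BS04]{BS04} A. Bostan and \'E. Schost, \emph{On the complexities
of multipoint evaluation and interpolation}. Theoret. Comput. Sci. 329
(2004), 223--235.

\bibitem[CM95]{CM95} L. Cerlienco and M. Mureddu, \emph{From algebraic
sets to monomial linear bases by means of combinatorial algorithms}.
Discrete Math. 139 (1995), 73--87.

\bibitem[CLO15]{CLO15} D. Cox, J. Little and D. O'Shea, \emph{Ideals,
varieties, and algorithms}. Fourth edition, Springer, 2015.

\bibitem[D12]{D12} X. Dahan, \emph{On lexicographic Groebner bases of
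radical ideals in dimension zero: interpolation and structure}.
arXiv:1207.3887.

\bibitem[FRR06]{FRR06} B. Felszeghy, B. R\'ath and L. R\'onyai, \emph{The
lex game and some applications}. J. Symbolic Comput. 41 (2006), 663--681.

\bibitem[FS74]{FS74} M. J. Fischer and L. J. Stockmeyer, \emph{Fast
on-line integer multiplication}. J. Comput. System Sci. 9 (1974),
317--331.

\bibitem[GG13]{GG13} J. von zur Gathen and J. Gerhard, \emph{Modern
computer algebra}. Third edition, Cambridge University Press, 2013.

\bibitem[HS13]{HS13} J. van der Hoeven and \'E. Schost, \emph{Multi-point
evaluation in higher dimensions}. Appl. Algebra Engrg. Comm. Comput. 24
(2013), 37--52.

\bibitem[JNSV16]{JNSV16} C.-P. Jeannerod, V. Neiger, \'E. Schost and
G. Villard, \emph{Fast computation of minimal interpolation bases in
Popov form for arbitrary shifts}. Proc. ISSAC 2016.

\bibitem[KU11]{KU11} K. S. Kedlaya and C. Umans, \emph{Fast polynomial
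factorization and modular composition}. SIAM J. Comput. 40 (2011),
1767--1802.

\bibitem[KN15]{KN15} G. Kozma and S. Nitzan, \emph{Combining Riesz
bases}. Invent. Math. 199 (2015), 267--285.

\bibitem[Le08]{Le08} M. Lederer, \emph{The vanishing ideal of a finite
set of closed points in affine space}. J. Pure Appl. Algebra 212 (2008),
1116--1133.

\bibitem[L91]{L91} H. W. Lenstra, Jr., \emph{Finding isomorphisms between
finite fields}. Math. Comp. 56 (1991), 329--347.

\bibitem[Lu10]{Lu10} S. Lundqvist, \emph{Vector space bases associated to
vanishing ideals of points}. J. Pure Appl. Algebra 214 (2010), 309--321.

\bibitem[MMM93]{MMM93} M. G. Marinari, H. M. M\"oller and T. Mora,
\emph{Gr\"obner bases of ideals defined by functionals with an
application to ideals of projective points}. Appl. Algebra Engrg. Comm.
Comput. 4 (1993), 103--145.

\bibitem[M26]{M26} C. K. Mohapatra, \emph{Near-quadratic time
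multivariate polynomial interpolation}. arXiv:2610.30907.

\bibitem[MB82]{MB82} H. M. M\"oller and B. Buchberger, \emph{The
construction of multivariate polynomials with preassigned zeros}.
EUROCAM '82, Lecture Notes in Comput. Sci. 144, Springer, 1982, 24--31.

\bibitem[NRS20]{NRS20} V. Neiger, J. Rosenkilde and G. Solomatov,
\emph{Generic bivariate multi-point evaluation, interpolation and modular
composition with precomputation}. Proc. ISSAC 2020. arXiv:2003.12468.

\bibitem[NS20]{NS20} V. Neiger and \'E. Schost, \emph{Computing syzygies
in finite dimension using fast linear algebra}. J. Complexity 60 (2020),
101502.

\bibitem[W05]{W05} R. Williams, \emph{A new algorithm for optimal
2-constraint satisfaction and its implications}. Theoret. Comput. Sci.
348 (2005), 357--365.

\end{thebibliography}
\end{document}
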